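\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\bbd}{\underline{\mathrm{bd}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}

\title{Optimal Bounds on Translation-Invariant Bond Dimension\\ from Corner Perturbations}
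\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tensor of order $N$ is a translation-invariant matrix product state of bond dimension $D$ if its entries are the traces of the length $N$ products in one fixed tuple of $D\times D$ matrices.
This property is not preserved under limits.
The standard example is the $W$ state, which is a limit of tensors of bond dimension $2$.
The growth rate of its own bond dimension has been open since the 2007 work of P\'erez-Garc\'ia, Verstraete, Wolf and Cirac.
To our knowledge, the best bounds were $\Omega(N^{1/3})$ and $\lfloor N/2\rfloor+1$.

We show that the answer is $(1+o(1))\sqrt N$, and that it is exactly $D$ when $N=D^2-D+1$ with $D\geq3$.
We then show that the $W$ state is the worst case.
Every translation-invariant tensor of Schmidt rank $\chi$ has bond dimension $O(\chi^3\sqrt N)$, and it is a limit of tensors of bond dimension $O(\chi^3)$, independently of $N$.
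This gives a debordering theorem whose dependence on $N$ is optimal.

Our upper bounds build on an idea of Ganesh, Koiran and Oliveira: the powers of a Jordan block perturbed in its corner are linear in the perturbation.
With a second corner entry, the trace stays linear up to a power that is quadratic in the size of the block.
\end{abstract}

\tableofcontents

%================================================================
\section{Introduction}
%================================================================

Let $\Sigma=\{0,\dots,d-1\}$ and $N\geq2$.
We view a tensor $T\in(\bC^d)^{\otimes N}$ as a function on the set $\Sigma^N$ of words of length $N$.
It is \emph{cyclic}, or translation invariant, if $T(uv)=T(vu)$ whenever $uv\in\Sigma^N$.
Given square matrices $(A_x)_{x\in\Sigma}$ and a word $w=w_1\cdots w_j$, we write $A_w=A_{w_1}\cdots A_{w_j}$.
The traces of these products form a cyclic tensor, called a uniform or translation-invariant \emph{matrix product state}.
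Such states are a basic tool for quantum spin chains; see the survey~\cite{CPSV21}, and~\cite{CMS23} for their algebraic geometry.

\begin{definition}[Bond Dimension]
A \emph{representation of size $D$} of a cyclic tensor $T$ is a tuple $(A_x)_{x\in\Sigma}$ of complex $D\times D$ matrices such that
$$T(w)=\tr A_w\qquad\text{for all } w\in\Sigma^N.$$
The \emph{bond dimension} $\bd(T)$ is the smallest size of a representation.
\end{definition}

The matrices may depend on $N$, but not on the position of a letter in the word.
Like tensor rank, bond dimension can jump up in a limit, so it has a border version.

\begin{definition}[Border Bond Dimension]
The \emph{border bond dimension} $\bbd(T)$ is the smallest $D$ such that $T$ is a limit of tensors of bond dimension at most $D$.
\end{definition}

If the matrices are allowed to depend on the position, and the trace is replaced by two boundary vectors, the required size is given by ranks of flattenings~\cite{Nis91,PVWC07}.

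\begin{definition}[Schmidt Rank]
For $0\le j\le N$, let $H_j$ be the matrix with entries $T(uv)$, whose rows are indexed by $u\in\Sigma^j$ and whose columns are indexed by $v\in\Sigma^{N-j}$.
The \emph{Schmidt rank} of $T$ is $\chi(T)=\max_j\operatorname{rank}H_j$.
\end{definition}

P\'erez-Garc\'ia, Verstraete, Wolf and Cirac~\cite{PVWC07} proved that $\bd(T)\le N\chi(T)$ for every cyclic tensor.
It is natural to ask how much of the factor $N$ is needed.
Since $\chi(T)\le\bbd(T)^2$, any answer also bears on the debordering question for this model: how large can $\bd(T)$ be when $\bbd(T)$ is small?

\paragraph{The $W$ state.}
The \emph{weight} of a word is its number of nonzero letters.
The test case for both questions is the tensor $W_N$ on $\{0,1\}^N$ that equals $1$ on words of weight one and $0$ elsewhere.
It has $\chi(W_N)=\bbd(W_N)=2$.
Finding the growth rate of $\bd(W_N)$ is a problem that goes back to~\cite{PVWC07}.
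Our first theorem solves it.

\begin{restatable}{theorem}{thmW}\label{thm:W}
We have
$$\sqrt N-\tfrac12\;<\;\bd(W_N)\;\le\;\sqrt N+N^{1/4+o(1)},$$
where the lower bound holds for every $N\ge2$.
If $N=D^2-D+1$ for an integer $D\geq3$, then $\bd(W_N)=D$.
\end{restatable}

Our second theorem says that, up to a polynomial in the Schmidt rank, no cyclic tensor is harder than $W_N$.
It also says that the dependence on $N$ disappears when limits are allowed.

\begin{restatable}{theorem}{thmGeneral}\label{thm:general}
Let $T\in(\bC^d)^{\otimes N}$ be a nonzero cyclic tensor and let $\chi=\chi(T)$. Then
$$\sqrt\chi\le\bbd(T)\le6\chi^3\qquad\text{and}\qquad\bd(T)\le3\chi^3\cdot\bd(W_N).$$
In particular, $\bd(T)\le(3+o(1))\,\bbd(T)^6\sqrt N$, where the $o(1)$ term depends only on $N$.
\end{restatable}

By Theorem~\ref{thm:W}, the factor $\sqrt N$ cannot be improved, already for $\chi(T)=\bbd(T)=2$.
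We do not claim that the exponents $3$ and $6$ are optimal.

\paragraph{Comparison with previous work.}
The lower bound $\bd(W_N)=\Omega(N^{1/3})$ was derived in~\cite{PVWC07} from a conjectured quadratic bound in what became the quantum Wielandt inequality~\cite{SPWC10}.
Micha{\l}ek and Shitov~\cite{MS19} proved that bound up to a logarithmic factor, and a preprint of Shitov~\cite{Shi23} removes the logarithm.
The best upper bound we know of is $\lfloor N/2\rfloor+1$, due to Klimov, Sengupta and Biamonte~\cite{KSB23}.
Theorem~\ref{thm:W} improves the exponent on both sides, and its proof uses none of these results.
For general cyclic tensors, Theorem~\ref{thm:general} improves on the bound $N\chi$ of~\cite{PVWC07} when $\chi=o(N^{1/4})$.
We are not aware of an earlier upper bound on $\bbd(T)$ in terms of $\chi(T)$ alone.

\paragraph{Tensors of low weight.}
Our lower bound applies to any cyclic tensor supported on words of bounded weight, other than the multiples of $e_0^{\otimes N}$ (Theorem~\ref{thm:lower}).
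For instance, the Dicke state with a fixed number $k\geq1$ of excitations has bond dimension $\Theta(\sqrt N)$.
We also obtain that, for $D,d\geq2$, the set of tensors of bond dimension at most $D$ is not closed once $N\geq D^2+D$.
The closedness of these sets was studied in~\cite{CMS23}.

%================================================================
\subsection{The Corner Perturbation}\label{sec:corner-intro}
%================================================================

Let $J_n$ be the nilpotent Jordan block of size $n$.
Ganesh, Koiran and Oliveira~\cite[Section 3.1]{GKO26} observed that $(J_n+\e E_{n,1})^i$ is linear in $\e$ for $i\le n$.
The reason is that a product this short vanishes if it contains $E_{n,1}$ twice.
They used this to approximate certain $3$-tensors with commuting slices along a line, and hence to bound their rank by twice their border rank.
They do not consider matrix product states.

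The link with our problem is that a pair $(C,E)$ represents $W_N$ exactly when the trace of a product of length $N$ detects a single occurrence of $E$.
For such a pair, $\tr(C+\e E)^N=N\e$.
The pair $(J_N,E_{N,1})$ is an example, and it gives $\bd(W_N)\le N$.
To do better, we apply the corner perturbation twice.
A first corner entry, with coefficient $1$, closes part of the Jordan block into a cycle.
A second corner entry plays the role of $E$.
The resulting directed graph has two cycles of coprime lengths, like Wielandt's extremal example for primitive matrices~\cite{Wie50}.

%================================================================
\subsection{Proof Overview}
%================================================================

Suppose that the cycle containing $E$ has length $a$ and the other one has length $b$.
A closed walk of length $N$ gives a solution of $N=xa+yb$, where $x$ counts the occurrences of $E$.
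We can force $x\equiv1\pmod b$, and then $x=1$ as long as $N<a(b+1)$.
So matrices of size about $\sqrt N$ suffice.

For the lower bound, take any representation $(A_0,A_1)$ of $W_N$.
We compress all products to the subspace on which $A_0$ is invertible, and normalize them by negative powers of $A_0$.
The normalized products span an algebra, and words of length less than $D^2$ already span it.
This stabilization argument is adapted from~\cite{SPWC10}.
If $N\geq D^2+D$, the vanishing of $W_N$ on words of weight at least two then forces the trace to vanish on an ideal of this algebra.
We show that the algebra is semisimple, and deduce that the ideal also contains the words of weight one, a contradiction.
All irreducible blocks of the representation are handled at once, so no length is spent on separating them.

For Theorem~\ref{thm:general}, we first write $T(w)=\alpha M_w\beta$, with boundary vectors $\alpha,\beta$ and matrices $M_x$ of size $O(\chi^3)$ that do not depend on the position.
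Cyclic invariance attaches to $T$ a graded algebra whose graded pieces have dimension at most $\chi$.
As in the proof of Bergman's gap theorem~\cite[Chapter 2]{KL00}, its basis words contain high powers of short words.
Multiplication by such a short word identifies the state spaces at different positions.
It remains to insert the boundary $\beta\alpha$ at exactly one place on the circle, and a representation of $W_N$ does precisely this.

%================================================================
\subsection{Further work}
%================================================================

For general $N$, Theorem~\ref{thm:W} leaves a gap of $N^{1/4+o(1)}$.
In our construction it comes from a congruence condition on $a$ and $b$.
Is $\bd(W_N)=\sqrt N+O(1)$ for all $N$?

It would also be interesting to find the right dependence on $\chi$ in Theorem~\ref{thm:general}.
Does $\bd(T)=O(\chi\sqrt N)$ hold for every cyclic tensor?
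Finally, one can ask for the cost of translation invariance on a two-dimensional torus.
Our lower bound uses the structure of matrix algebras, and we do not see how to extend it to that setting.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts and an arithmetic lemma.
Section~\ref{sec:perturb} constructs our perturbations.
In Section~\ref{sec:main} we prove the lower bound, construct the position-independent matrices, and derive the two main theorems.

%================================================================
\section{Preliminaries}\label{sec:prelim}
%================================================================

We use the following conventions.
\begin{itemize}
\item $M_n(\bC)$ is the algebra of $n\times n$ matrices, $E_{i,j}$ is the matrix unit in position $(i,j)$, and $J_n=\sum_{i<n}E_{i,i+1}$.
\item The length of a word $w$ is $|w|$. For the empty word, $A_w$ is the identity.
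\item A \emph{factor} of a word is a block of consecutive letters.
\end{itemize}

%================================================================
\subsection{Irreducible tuples and the Fitting decomposition}\label{sec:fitting}
%================================================================

A tuple $(A_x)_{x\in\Sigma}$ acts \emph{irreducibly} on a space $V\neq0$ if its only invariant subspaces are $0$ and $V$.
In that case the products $A_w$ span $\End(V)$, by Burnside's theorem.
Any tuple can be put in block triangular form with irreducible diagonal blocks.
Deleting the off-diagonal blocks does not change the traces $\tr A_w$.

\begin{lemma}\label{lem:escape}
Suppose that $(A_x)$ acts irreducibly on $V$.
Let $v\in V$ be nonzero and let $H$ be a proper subspace of $V$.
Then $A_uv\notin H$ for some word $u$ with $|u|\le\dim H$.
\end{lemma}

\begin{proof}
Let $S_j=\spn\{A_uv:|u|\le j\}$.
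If $S_j=S_{j+1}$, then $S_j$ is invariant, so $S_j=V$.
Hence $\dim S_j\geq\min(j+1,\dim V)$. Take $j=\dim H$.
\end{proof}

Given $A_0\in M_D(\bC)$, write $\bC^D=V'\oplus V''$, where $A_0$ is invertible on $V'$ and nilpotent on $V''$.
Let $\nu=\dim V''$ and let $P$ be the projection onto $V'$ along $V''$.
For $j\in\bZ$, let $G^j$ be the matrix that acts as $(A_0|_{V'})^j$ on $V'$ and as zero on $V''$.
These matrices are polynomials in $A_0$, and
\begin{equation}\label{eq:fitting}
G^0=P,\qquad G^iG^j=G^{i+j},\qquad A_0G^j=G^jA_0=G^{j+1},\qquad A_0^j=G^j\ \text{ for }j\geq\nu.
\end{equation}

%================================================================
\subsection{Facts on bond dimension and border bond dimension}
%================================================================

Multiplying all the matrices of a representation by $c$ multiplies the tensor by $c^N$.
Hence $\bd$ and $\bbd$ are invariant under nonzero scaling.

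\begin{lemma}\label{lem:facts}
Every cyclic tensor satisfies $\chi(T)\le\bbd(T)^2$. Moreover, $\bbd(W_N)=2$.
\end{lemma}

\begin{proof}
If $T$ has a representation of size $D$, then $T(uv)=\tr(A_uA_v)$ is a bilinear function of $A_u,A_v\in M_D(\bC)$.
So each $H_j$ has rank at most $D^2$, and this condition passes to limits.

Since $\chi(W_N)=2$, we get $\bbd(W_N)\geq2$.
For the converse, choose $\zeta$ with $\zeta^N=-1$, and set $A_0=\diag(1,\zeta)$ and $A_1=\diag(\e,0)$.
For $w\in\{0,1\}^N$ of weight $j$, the trace of $A_w$ is $0$ if $j=0$ and $\e^j$ otherwise.
Divide by $\e$ and let $\e\to0$.
\end{proof}

%================================================================
\subsection{An arithmetic lemma}
%================================================================

\begin{lemma}\label{lem:arith}
For every $N\geq2$ there are integers $a,b$ with $\gcd(b,N)=1$, $a\equiv N\pmod b$ and
$$\sqrt N\le a,b\le\sqrt N+N^{1/4+o(1)}.$$
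\end{lemma}

\begin{proof}
Let $\omega$ be the number of distinct primes dividing $N$, and let $h=4^\omega+1$.
Since $2^\omega$ is at most the number of divisors of $N$, we have $h=N^{o(1)}$.
By inclusion and exclusion, the number of integers coprime to $N$ among any $h$ consecutive integers is at least
$$h\prod_{p\mid N}(1-1/p)-2^\omega\;\geq\;h2^{-\omega}-2^\omega\;>\;0.$$
Put $s=\lceil\sqrt N\rceil$ and $c=s^2-N$, so that $0\le c<2s$.
Choose an integer $j$ with $\sqrt{s+c}\le j<\sqrt{s+c}+h$ and $\gcd(s+j,N)=1$.
Set $b=s+j$ and $a=j^2-c$.
Then $a=N-(s-j)b\equiv N\pmod b$, and
\[
s\le b\le s+\sqrt{3s}+h,\qquad s\le a\le s+2h\sqrt{3s}+h^2. \qedhere
\]
\end{proof}

%================================================================
\section{Perturbations with Linear Traces}\label{sec:perturb}
%================================================================

%================================================================
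\subsection{The perturbation with two corners}
%================================================================

\begin{proposition}\label{prop:corners}
Let $a\geq1$ and $b\geq2$ be integers such that
$$\gcd(b,N)=1,\qquad a\equiv N\pmod b,\qquad a\le N<a(b+1).$$
Let $n=\max(a,b)$. Then the $n\times n$ matrices
$$A_0=J_n+E_{b,1},\qquad A_1=E_{a,1}$$
represent $W_N$.
\end{proposition}

\begin{proof}
Consider the directed graph on $\{1,\dots,n\}$ with unmarked edges $i\to i+1$ for $i<n$, an unmarked edge $b\to1$, and a marked edge $a\to1$.
For $w\in\{0,1\}^N$, the trace of $A_w$ counts the closed walks of length $N$ whose $i$-th edge is marked exactly when $w_i=1$.

Every edge either increases the vertex or returns to $1$.
So a closed walk visits $1$, and cutting it at these visits splits it into $x$ copies of the marked cycle, of length $a$, and $y$ copies of the unmarked cycle, of length $b$.
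Here $x$ is the weight of $w$, and $N=xa+yb$.
Reducing modulo $b$ gives $(x-1)N\equiv0$, hence $x\equiv1\pmod b$.
The case $x=0$ is excluded by $b\geq2$, and the case $x\geq b+1$ is excluded by $N<a(b+1)$.
Thus $\tr A_w=0$ unless $w$ has weight one.

If $w$ has weight one, there is exactly one walk.
After the marked edge, it goes $(N-a)/b$ times around the unmarked cycle, and then follows the path from $1$ to $a$.
\end{proof}

\begin{example}
For $N=7$, $a=3$ and $b=2$ we obtain the representation
$$A_0=\begin{pmatrix}0&1&0\\1&0&1\\0&0&0\end{pmatrix},\qquad A_1=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}$$
of $W_7$. Its size is already smaller than $\lfloor N/2\rfloor+1$.
\end{example}

%================================================================
\subsection{Perturbing by a boundary term}
%================================================================

An \emph{automaton of size $s$} for a function $f:\Sigma^j\to\bC$ consists of matrices $M_x\in M_s(\bC)$, a row vector $\alpha$ and a column vector $\beta$, such that $f(w)=\alpha M_w\beta$ for all $w\in\Sigma^j$.
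Nothing is required of words of other lengths.
We call $\alpha M_u$ the \emph{state} after reading $u$.

\begin{proposition}\label{prop:boundary}
If a cyclic tensor $T\in(\bC^d)^{\otimes N}$ has an automaton of size $s$, then $\bd(T)\le s\cdot\bd(W_N)$ and $\bbd(T)\le2s$.
\end{proposition}

\begin{proof}
Let $X=\beta\alpha$, so that $T(w)=\tr(XM_w)$.
Define a linear map $\Phi$ from tensors on $\{0,1\}^N$ to tensors on $\Sigma^N$ by
$$\Phi(S)(w)=\sum_{u\in\{0,1\}^N}S(u)\,\tr\big(X^{u_1}M_{w_1}\cdots X^{u_N}M_{w_N}\big),$$
where $X^0=I$.
If $u$ has weight one, the trace in this sum is the value of $T$ at a cyclic shift of $w$.
Hence $\Phi(W_N)=NT$.

If $(B_0,B_1)$ represents $S$, then expanding the product shows that the matrices
$$A_x=B_0\otimes M_x+B_1\otimes XM_x$$
represent $\Phi(S)$.
So $\bd(\Phi(S))\le s\cdot\bd(S)$.
Since $\Phi$ is continuous, we also have $\bbd(\Phi(S))\le s\cdot\bbd(S)$.
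Take $S=W_N$ and apply Lemma~\ref{lem:facts}.
\end{proof}

%================================================================
\section{Bond Dimension and Border Bond Dimension}\label{sec:main}
%================================================================

We first treat tensors supported on words of low weight, which gives Theorem~\ref{thm:W}.
We then turn to arbitrary cyclic tensors and Theorem~\ref{thm:general}.

%================================================================
\subsection{The low weight case}
%================================================================

\begin{theorem}\label{thm:lower}
Let $A_x\in M_D(\bC)$ for $x\in\Sigma$, let $k\geq1$, and let $N\geq D^2+kD$.
Suppose that $\tr A_w=0$ for all $w\in\Sigma^N$ of weight greater than $k$.
Then $\tr A_w=0$ for all $w\in\Sigma^N$ of positive weight.
\end{theorem}

\begin{proof}
By Section~\ref{sec:fitting}, we may assume that $\bC^D=\bigoplus_iV_i$, where the tuple acts irreducibly on each $V_i$.
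Let $\nu$, $P$ and $G^j$ be attached to $A_0$ as in that section.
The matrices $P$ and $G^j$ preserve each $V_i$.

Consider a word of length $N$ and of weight between $1$ and $k$.
Read cyclically, it contains $\nu$ consecutive zeros, since otherwise $N\le k\nu\le kD$.
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\tr(A_0^\nu A_w)=0\quad\text{for all $w$ of length $N-\nu$ and positive weight.}
\end{equation}
If $\nu=D$, then $A_0^\nu=0$ and we are done. Assume from now on that $\nu<D$.

For a word $w$ of any length and a matrix $Z$, define
$$[w]=G^{-|w|}A_wP,\qquad\tau(Z)=\tr(G^NZ),\qquad\sigma(Z)=G^{-1}ZG^{1}.$$
The map $\sigma$ is an automorphism of the algebra $PM_D(\bC)P$, and $\tau\circ\sigma=\tau$ on this algebra.
By~\eqref{eq:fitting},
\begin{equation}\label{eq:tau}
\tau([w])=\tr\big(A_0^{N-|w|}A_w\big)\qquad\text{if }|w|\le N-\nu.
\end{equation}
So~\eqref{eq:goal} will follow if $\tau([w])=0$ for every word $w$ of positive weight.

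\medskip\noindent\textbf{Stabilizing the products.}
Let $R_j=\spn\{G^{-j}A_w:|w|=j\}$.
Prefixing the letter $0$ shows that $R_j\subseteq R_{j+1}$.
Also $R_{j+1}=\sum_xG^{-1}R_jA_x$, so the chain is constant as soon as two consecutive terms agree.
It starts in dimension one and lies in $PM_D(\bC)$, which has dimension $(D-\nu)D$.
Hence every $R_j$ is contained in $R_m$, where $m=(D-\nu)D-1$.

Call $y$ a \emph{test word} if its weight is greater than $k$ and $|y|\le1+kD+\nu$.
For a test word we have
$$\nu+m+|y|\le D^2+kD-\nu(D-2)\le N,$$
where we used that $\nu=0$ if $D=1$.
For any word $w$, the matrix $[wy]=G^{-|y|}(G^{-|w|}A_w)A_yP$ is a linear combination of matrices $[w'y]$ with $|w'|=m$.
By~\eqref{eq:tau} and the hypothesis, $\tau$ vanishes on each of them. Thus
\begin{equation}\label{eq:test}
\tau([wy])=0\qquad\text{for every word $w$ and every test word $y$.}
\end{equation}

\medskip\noindent\textbf{A semisimple algebra.}
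Let $\cU$ be the span of all the matrices $[w]$.
From~\eqref{eq:fitting} we get
\begin{equation}\label{eq:product}
[w0]=\sigma([w]),\qquad[w\,0^\nu\,w']=\sigma^{\nu+|w'|}([w])\cdot[w'].
\end{equation}
The first identity gives $\sigma(\cU)\subseteq\cU$, and equality holds because $\sigma$ is injective.
The second identity then shows that $\cU$ is closed under multiplication.
So $\cU$ is an algebra with identity $P$, acting faithfully on $V'=\bigoplus_iPV_i$ and preserving each summand.

We have $PA_wP=G^{|w|}[w]$.
By Burnside's theorem, it follows that
\begin{equation}\label{eq:burnside}
\text{$\cU$ and $G^1$ together generate $\End(PV_i)$ whenever $PV_i\neq0$.}
\end{equation}
Let $\mathfrak r$ be the Jacobson radical of $\cU$.
It is nilpotent and stable under $\sigma$.
If $PV_i\ne0$, then $\mathfrak r\cdot PV_i$ is a proper subspace of $PV_i$ that is invariant under $\cU$ and $G^1$.
By~\eqref{eq:burnside} it is zero.
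Therefore $\mathfrak r=0$, and $\cU$ is semisimple.

\medskip\noindent\textbf{The kernel of the trace form.}
Let
$$\cK=\{Z\in\cU:\tau(YZ)=0\text{ for all }Y\in\cU\}.$$
This is a left ideal of $\cU$, and it is stable under $\sigma$.
It is also a right ideal, because $\tau(YZY')=\tau(\sigma^N(Y')YZ)$ for $Y'\in\cU$.
Applying~\eqref{eq:test} to the words $w0^\nu$ and using~\eqref{eq:product}, we see that $[y]\in\cK$ for every test word $y$.

Since $\cU$ is semisimple, $\cK=e\,\cU$ for a unique central idempotent $e$.
By uniqueness $\sigma(e)=e$, so $e$ commutes with $G^1$.
By~\eqref{eq:burnside}, $e$ acts on each nonzero $PV_i$ as the scalar $0$ or $1$.

\medskip\noindent\textbf{Finding test words.}
Call $V_i$ \emph{active} if $PV_i\neq0$ and some $A_x$ with $x\neq0$ is nonzero on $V_i$.
We claim that $e$ acts as $1$ on $PV_i$ when $V_i$ is active.

First, there are $v\in PV_i$ and a letter $x\neq0$ with $A_xv\neq0$.
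Otherwise $PV_i$ would be invariant, hence equal to $V_i$, and $V_i$ would not be active.
Next, $H=V_i\cap\bigcap_{x\neq0}\ker A_x$ is a proper subspace of $V_i$.
By Lemma~\ref{lem:escape}, any nonzero vector of $V_i$ is sent to a nonzero vector by some word of positive weight and of length at most $D$.
Starting from $A_xv$, we use this $k$ times.
Finally, we apply Lemma~\ref{lem:escape} to the proper subspace $V_i\cap\ker P$, whose dimension is at most $\nu$.
Altogether we obtain a word $y$ of weight at least $k+1$ and of length at most $1+kD+\nu$ such that $PA_yv\neq0$.
So $y$ is a test word, and $[y]=e[y]$ is nonzero on $PV_i$.
This proves the claim.

Now let $w$ be any word of positive weight.
If $V_i$ is not active, then $[w]$ is zero on $PV_i$.
If $V_i$ is active, then $e$ is the identity on $PV_i$.
Hence $[w]=e[w]\in\cK$, and $\tau([w])=\tau(P[w])=0$.
\end{proof}

Combining this bound with Proposition~\ref{prop:corners} gives our first main theorem.

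\thmW*

\begin{proof}
Suppose that $W_N$ has a representation of size $D$.
Theorem~\ref{thm:lower} with $k=1$ gives $N<D^2+D<(D+\frac12)^2$, which is the lower bound.

For large $N$, the integers of Lemma~\ref{lem:arith} satisfy $b\geq2$ and $a\le N<a(b+1)$.
The upper bound then follows from Proposition~\ref{prop:corners}.

Finally, let $N=D^2-D+1$ with $D\geq3$, and take $a=D$ and $b=D-1$.
Then $N\equiv a\equiv1\pmod b$ and $a\le N<D^2=a(b+1)$, so $\bd(W_N)\le D$.
A representation of size $D'\le D-1$ would force $N<D'^2+D'\le D^2-D$, which is false.
\end{proof}

\begin{corollary}
For $1\le k\le N$, let $W_{N,k}$ be the Dicke state, that is, the indicator function of the words of weight $k$ in $\{0,1\}^N$. Then
$$\sqrt N-k/2<\bd(W_{N,k})\le(k+1)\,\bd(W_N).$$
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives $N<D^2+kD<(D+k/2)^2$ for $D=\bd(W_{N,k})$.
The matrices $M_0=I$ and $M_1=J_{k+1}$, with $\alpha$ the first and $\beta$ the last basis vector, form an automaton for $W_{N,k}$.
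Apply Proposition~\ref{prop:boundary}.
\end{proof}

\begin{corollary}
If $D,d\geq2$ and $N\geq D^2+D$, then the set of tensors in $(\bC^d)^{\otimes N}$ of bond dimension at most $D$ is not closed.
\end{corollary}

\begin{proof}
Extend $W_N$ by zero to $\Sigma^N$.
The resulting tensor lies in the closure of this set by Lemma~\ref{lem:facts}, and outside the set by Theorem~\ref{thm:lower}.
\end{proof}

%================================================================
\subsection{The case of an arbitrary cyclic tensor}
%================================================================

Fix a nonzero cyclic tensor $T\in(\bC^d)^{\otimes N}$ and let $\chi=\chi(T)$.
We extend $T$ linearly to the homogeneous elements of degree $N$ in the free algebra $\bC\langle\Sigma\rangle$.
For $j\le N$, let $I_j$ be the space of homogeneous elements $g$ of degree $j$ such that $T(gv)=0$ for all $v\in\Sigma^{N-j}$.
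For $j>N$, let $I_j$ be the whole homogeneous component of degree $j$.

Clearly $I=\bigoplus_jI_j$ is a right ideal.
It is also a left ideal, because $T(xgv)=T(gvx)$ by cyclic invariance.
Hence
$$\cB=\bC\langle\Sigma\rangle/I=\bigoplus_{j=0}^N\cB_j$$
is a graded algebra.
We have $\dim\cB_j=\operatorname{rank}H_j\le\chi$, and $T$ is a linear form on $\cB_N$.
We use the same symbol for a word and for its class in $\cB$.

Call a word \emph{normal} if its class is not a linear combination of lexicographically smaller words of the same length.
The normal words of length $j$ form a basis of $\cB_j$.
Since $I$ is a two-sided ideal, every factor of a normal word is normal.
Put $L=\chi^2+\chi$.

\begin{lemma}\label{lem:power}
Every normal word of length $L$ can be written as $uz^{\chi+1}v$, where $u,z,v$ are words and $1\le|z|\le\chi$.
\end{lemma}

\begin{proof}
Let $w$ be such a word.
The $\chi+1$ factors $w_{i+1}\cdots w_{i+\chi^2}$, for $0\le i\le\chi$, are normal.
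There are at most $\chi$ normal words of length $\chi^2$, so the factors at two offsets $i<i+p\le\chi$ coincide.
Then $w_{i+1}\cdots w_{i+p+\chi^2}$ has period $p$, and its length is at least $(\chi+1)p$.
Let $z$ consist of its first $p$ letters.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $N\geq L$, and let $w$ be a normal word of length $L$.
Then the function $w'\mapsto T(ww')$ on $\Sigma^{N-L}$ has an automaton of size at most $\chi^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:power}, we can write $w=uy$ with $y=z^{\chi+1}v$.
Put $p=|z|$ and $n=|y|$.
The $\chi+2$ subspaces $z^t\cB_{n-tp}$, for $0\le t\le\chi+1$, form a decreasing chain in $\cB_n$.
As $\dim\cB_n\le\chi$, there is some $t\le\chi$ with
$$z^t\cB_{n-tp}=z^{t+1}\cB_{n-(t+1)p}.$$
For $n-p\le j\le n$, let $F_j=z^t\cB_{j-tp}\subseteq\cB_j$.
Then $y\in F_n$, and $F_jx\subseteq F_{j+1}$ for every letter $x$ and every $j<n$.
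By the choice of $t$ we have $F_n=zF_{n-p}$.
So there is a linear map $\rho:F_n\to F_{n-p}$ with $z\rho(\xi)=\xi$ for all $\xi\in F_n$.

The state space of our automaton is $F_{n-p}\oplus\dots\oplus F_{n-1}$, which has dimension at most $p\chi\le\chi^2$.
The initial state is $\rho(y)$.
A letter $x$ sends $\xi\in F_j$ to $\xi x$ if $j<n-1$, and to $\rho(\xi x)$ if $j=n-1$.
By induction on length, the state $\xi$ reached after reading a word $w'$ of length $qp+r$, with $0\le r<p$, satisfies
$$\xi\in F_{n-p+r}\qquad\text{and}\qquad z^{q+1}\xi=yw'\ \text{ in }\cB.$$
Now write $N-L=qp+r$ with $0\le r<p$.
As output form we take $\xi\mapsto T(uz^{q+1}\xi)$ on $F_{n-p+r}$, and zero on the other summands.
On input $w'\in\Sigma^{N-L}$, the output is $T(uyw')=T(ww')$.
\end{proof}

\begin{theorem}\label{thm:automaton}
Every nonzero cyclic tensor of Schmidt rank $\chi$ has an automaton of size at most $3\chi^3$.
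\end{theorem}

\begin{proof}
If $N<L$, take the state space $\cB$ and the initial state $1$, let the letters act by right multiplication, and use $T$ as the output form on $\cB_N$.
The size is at most $L\chi\le2\chi^3$.

Suppose that $N\geq L$.
For each normal word $w$ of length $L$, let $S_w$ be the state space and $\alpha_w$ the initial state given by Lemma~\ref{lem:tail}.
We use the state space
$$\cB_0\oplus\dots\oplus\cB_{L-1}\oplus\bigoplus_wS_w,$$
with initial state $1\in\cB_0$.
On $\cB_j$ with $j<L-1$, a letter $x$ acts by right multiplication.
For $\xi\in\cB_{L-1}$, we expand $\xi x=\sum_wc_ww$ in the basis of normal words, and send $\xi$ to $\sum_wc_w\alpha_w$.
On each $S_w$ we keep the transitions and the output form of Lemma~\ref{lem:tail}.
The output form is zero on the spaces $\cB_j$.

Consider an input $w''w'$ with $|w''|=L$ and $|w'|=N-L$, and write $w''=\sum_wc_ww$ in $\cB_L$.
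The output is $\sum_wc_wT(ww')=T(w''w')$.
The size is at most $L\chi+\chi\cdot\chi^2\le3\chi^3$.
\end{proof}

Our second main theorem now follows.

\thmGeneral*

\begin{proof}
The lower bound on $\bbd(T)$ is in Lemma~\ref{lem:facts}.
The two upper bounds follow from Theorem~\ref{thm:automaton} and Proposition~\ref{prop:boundary}.
For the last statement, use $\chi\le\bbd(T)^2$ and Theorem~\ref{thm:W}.
\end{proof}

\end{document}
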